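# Trace Formulas for Finite-Gap Potentials Without the Second Spectral Coordinate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the degree of the algebraic problem of recovering a finite-gap operator of arbitrary order from the projections $\gamma_k$ of its divisor. The result covers a general operator on any smooth spectral curve, and every operator for which more than half of the $\gamma_k$ are algebraically independent. Brezhnev's transcendental trace formula for Kaup–Kupershmidt potentials of genus 4 is replaced by a rational formula in the same variables. Such formulas are then obtained for all non-cyclic Kaup–Kupershmidt curves of genus at least 3. When the $\gamma_k$ are independent and the monodromy is the full symmetric group, a formula in radicals and elliptic modular functions exists exactly for orders at most 5.

**Contents.** 1. Introduction. 2. The rational trace formula. 3. The trace formula in genus four. 4. The degree of the trace formula. 5. Trace formulas on Prym varieties. 6. Transcendental trace formulas.

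## 1. Introduction

A finite-gap potential of the Schrödinger operator is, up to normalization, the sum $\gamma_1+\dots+\gamma_g$ of its Dubrovin variables [1]. For an operator

$$L=\partial^n+u\,\partial^{n-2}+u_3\,\partial^{n-3}+\dots+u_n \tag{1}$$

of higher order, the zeros of the $\Psi$-function are points $(\gamma_k,\mu_k)$ of the spectral curve, and the coefficients are rational functions of both coordinates [2]. Explicit results are available for the Boussinesq hierarchy [3] and for the inversion problem on $(n,s)$-curves [4].

As far as we know, the possibility of dropping the $\mu_k$ has been examined only in isolated examples. The two closest to our work are due to Brezhnev, and both have order 3 and genus 4. For the Sawada–Kotera operator he found an expression for $u$ that is linear in $\gamma_1\gamma_2\gamma_3\gamma_4$ [5]. For the Kaup–Kupershmidt operator he derived a cubic equation for $u$ and solved it in theta constants and Legendre functions [6]. He called the result a transcendental trace formula and suggested that such formulas occur more widely.

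Here we treat arbitrary order $n$ and genus $g$. Let $a$ be the number of algebraically independent functions among the $\gamma_k(x)$. The main result, Theorem 4, gives the exact degree of the field of Abelian functions of $L$ over the field of symmetric functions of the $\gamma_k$. It holds for every operator with $a>g/2$, and for a general operator on any smooth curve. In both cases, if $n\ge3$ is prime and the spectral covering is not cyclic, it leads to a simple criterion (Corollary 9):

> The potential is a rational function of the $\gamma_k$ if and only if the $\gamma_k$ are algebraically dependent.

The criterion can fail at $a=g/2$, which is the usual value for the Kaup–Kupershmidt hierarchy. We prove separately that this hierarchy has rational formulas on all non-cyclic curves of genus $g\ge3$, and we treat skew-adjoint operators of higher prime order in the same way (Theorem 6, Proposition 7). In the example of [6], the modular inversion is replaced by the one-line formula (8). Finally, Theorem 8 shows that modular formulas do not exist in general when $n\ge6$.

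Our main tool is the classical bound for the rank of a web [7, 8]. The idea of recovering a curve from its Abelian relations goes back to Lie and Wirtinger. Lemma 3 is a relative of Clifford's theorem and of the bounds of Abramovich–Harris and Debarre–Fahlaoui for Abelian varieties in $W_d$ [9, 10].

## 2. The rational trace formula

### 2.1. The algebraic curve

Let $C$ be a smooth compact curve of genus $g\ge1$. Let $\lambda$ be a function on $C$ with a single pole $\infty$, of order $n$, and put $\kappa=\lambda^{1/n}$. By Krichever's construction [2], a nonspecial effective divisor of degree $g$ not containing $\infty$ defines a Baker–Akhiezer function $\Psi=e^{\kappa x}(1+O(\kappa^{-1}))$ and an operator (1) with $L\Psi=\lambda\Psi$. The class of the zero divisor

$$D(x)=P_1(x)+\dots+P_g(x)$$

of $\Psi$ moves in $\operatorname{Pic}^gC$ with a constant velocity $U$, which is tangent to the Abel image of $C$ at $\infty$. The coefficients of $L$ are rational functions of $D(x)$. We put

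$$\gamma_k=\lambda(P_k),\qquad \Pi(\lambda)=(\lambda-\gamma_1)\cdots(\lambda-\gamma_g).$$

By a *family* we mean a coset $X\subset\operatorname{Pic}^gC$ of an Abelian subvariety $A$ tangent to $U$, whose general point is a nonspecial divisor not containing $\infty$. We write $a=\dim X$.

The Zariski closure of one trajectory is a family, and its $A$ depends only on $(C,\infty)$. Statements about an individual operator refer to this family. An identity between rational functions holds on it exactly when it holds identically in $x$.

Let $D=\sum P_k$ be the generic point of $X$, and let $\mathbb F\subset\mathbb C(X)$ be the field generated by the coefficients of $\Pi$. We are interested in the degree

$$d(X)=[\mathbb C(X):\mathbb F].$$

If $d(X)=1$, then all coefficients of $L$ and all their derivatives are rational symmetric functions of the $\gamma_k$.

A *lift* is a divisor $D'=\sum P_k'$, defined over the algebraic closure of $\mathbb F$, with $\lambda(P_k')=\gamma_k$. Every lift has transcendence degree $a$. A nonspecial lift with class in $X$ is therefore again a generic point of $X$, and

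$$d(X)=\#\{\text{nonspecial lifts with class in }X\}. \tag{2}$$

We call $\lambda$ *indecomposable* if no field lies strictly between $\mathbb C(\lambda)$ and $\mathbb C(C)$. This is automatic for prime $n$. Automorphisms of $C$ preserving $\lambda$ fix $\infty$ and so form a cyclic group. For indecomposable $\lambda$ this group has order 1 or $n$. In the second case we call the covering *cyclic*.

### 2.2. The rational trace formula

We first record a formula that uses both coordinates. It is a form of the classical expression for second logarithmic derivatives of the theta function (cf. [11, 4]), and we claim no novelty for it.

Let $\omega_1,\dots,\omega_g$ be a basis of holomorphic differentials, and let $\omega_0$ be a differential with its only pole at $\infty$, where

$$\omega_0=(1+\beta_0\kappa^{-2}+\cdots)\,d\kappa,\qquad \omega_i=(\beta_i\kappa^{-2}+\cdots)\,d\kappa .$$

We write $\omega(P)$ for the value of $\omega/d\lambda$ at $P$.

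**Proposition 1.** *If the $P_k$ are distinct and are not ramification points of $\lambda$, then*

$$u=\frac{R_1(D)}{R_0(D)},\qquad R_1=n\det\begin{pmatrix}\beta_0&\cdots&\beta_g\\ \omega_0(P_1)&\cdots&\omega_g(P_1)\\ \vdots&&\vdots\\ \omega_0(P_g)&\cdots&\omega_g(P_g)\end{pmatrix},\qquad R_0=\det\big(\omega_i(P_k)\big)_{i,k=1}^g. \tag{3}$$

*Proof.* The function $\chi=\Psi'/\Psi$ has poles bounded by $D+\infty$, and $L\Psi=\lambda\Psi$ gives $\chi=\kappa-\frac un\kappa^{-1}+\cdots$. Since $D$ is nonspecial, exactly one differential

$$\Omega_D=\omega_0+\sum_{i\ge1}c_i\omega_i=(1+\beta\kappa^{-2}+\cdots)\,d\kappa$$

vanishes on $D$. The only pole of $\chi\Omega_D$ is $\infty$, so its residue there is zero. Thus $u=n\beta$, and Cramer's rule gives (3). ∎

## 3. The trace formula in genus four

Following [6], consider

$$L=\partial^3+u\,\partial+\tfrac12u',\qquad B=u^2+\tfrac12u''+c .$$

The stationary Kaup–Kupershmidt equation $2B'''+2uB'+u'B=0$ is the compatibility condition of $L\Psi=\lambda\Psi$ with

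$$-9\lambda\Psi''+B\Psi'-(6\lambda u+B')\Psi=\mu\Psi .$$

Differentiating this equation twice shows that $(\Psi,\Psi',\Psi'')^{\mathsf T}$ is an eigenvector, with eigenvalue $\mu$, of

$$M=\begin{pmatrix}-6\lambda u-B'&B&-9\lambda\\ -9\lambda^2-\frac32\lambda u'-B''&3\lambda u&B\\ \lambda(B-\frac32u'')+uB'&-9\lambda^2+\frac32\lambda u'-B''-uB&3\lambda u+B'\end{pmatrix}.$$

The spectral curve is

$$W(\lambda,\mu)=\det(\mu-M)=\mu^3+(27c\lambda^2+E_2)\mu+729\lambda^5+81E_1\lambda^3+E_3\lambda=0 .$$

The $E_j$ are integrals of motion, and $E_2=2BB''-B'^2+uB^2$. In this section the curve may be singular.

Set $\Psi=0$ in the eigenvector equations. The first two give $\mu=\mu_*(\lambda):=3\lambda u+B^2/(9\lambda)$. The third then gives $\Pi(\lambda)=0$, where

$$\Pi=\lambda^4-\frac{u'}6\lambda^3+\frac{B''+uB}9\lambda^2-\frac{BB'}{81}\lambda+\frac{B^3}{729}. \tag{4}$$

(We have corrected two signs printed in [6], those of $\frac12u'$ in $L$ and of the linear term of $\Pi$.)

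In the matrix $\mu_*-M$, add $B/(9\lambda)$ times the third column to the second. The second column becomes $(0,0,9\Pi(\lambda)/\lambda^2)^{\mathsf T}$, and the cofactor of its last entry is $81\Pi(-\lambda)/\lambda$. Hence

$$\lambda^3\,W(\lambda,\mu_*(\lambda))=729\,\Pi(\lambda)\,\Pi(-\lambda). \tag{5}$$

Let $s_1,\dots,s_4$ be the elementary symmetric functions of $\gamma_1^2,\dots,\gamma_4^2$. The coefficient of $\lambda^6$ in (5) gives

$$u^3+3cu+3E_1+27s_1=0, \tag{6}$$

which is the cubic solved in [6]. We use the three lower coefficients instead. Put

$$\xi=3^5s_2-\tfrac13E_3,\qquad \eta=-3^8s_3,\qquad \zeta=3^{12}s_4,\qquad w=B^2 .$$

The coefficients of $\lambda^4,\lambda^2,\lambda^0$ give

$$\xi=u^2w+cw+E_2u,\qquad \eta=uw^2+E_2w,\qquad \zeta=w^3 .$$

With $N=E_2^2+E_2uw-cw^2$, it follows that

$$E_2\xi-c\eta=uN,\qquad E_2\eta-c\zeta=wN,\qquad \eta^2-\xi\zeta=w^2N. \tag{7}$$

**Theorem 2.** *Every nonconstant solution of the stationary equation with $B\not\equiv0$ and $(c,E_2)\neq(0,0)$ satisfies*

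$$u=\frac{(E_2\xi-c\eta)(\eta^2-\xi\zeta)}{(E_2\eta-c\zeta)^2}, \tag{8}$$

*and the denominator does not vanish identically in $x$.*

*Proof.* By (7), it suffices to show that $N\not\equiv0$. The function $B$ is not constant, because otherwise the stationary equation gives $u'B=0$. If $E_2=0$, then $N=-cB^4\not\equiv0$.

Suppose that $E_2\ne0$ and $N\equiv0$. Then $u=cB^2/E_2-E_2/B^2$. The expression for $E_2$ becomes $2BB''-B'^2=2E_2-cB^4/E_2$, which integrates to

$$B'^2=-2E_2+c_1B-\frac{c}{3E_2}B^4$$

with a constant $c_1$. Consequently $u^2+\frac12u''+c-B$ is a Laurent polynomial in $B$ with constant coefficients and lowest term $7E_2^2B^{-4}$. It vanishes by the definition of $B$, so $B$ is constant. This is a contradiction. ∎

The formula of [6] assumes $B\not\equiv0$ and $c\ne0$, so (8) covers all nonconstant potentials to which it applies. In addition, modular inversion determines the modulus only up to $\mathrm{PSL}_2(\mathbb Z)$, which leaves a choice among the three roots of (6). Formula (8) makes that choice.

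## 4. The degree of the trace formula

### 4.1. Abelian relations

Let $Z\subset C^q$ be irreducible of dimension $b$, with coordinates $Q_1,\dots,Q_q$. In this subsection $\gamma_k=\lambda(Q_k)$. For $S\subset\{1,\dots,q\}$, let $b_S$ be the transcendence degree of the $\gamma_k$ with $k\in S$.

At a general point of $Z$, let $\mathcal C\subset\mathbb C^q$ be the image of the tangent space under $(d\gamma_1,\dots,d\gamma_q)$. Its projection $\mathcal C_S\subset\mathbb C^S$ has dimension $b_S$. Let $\mathcal C^j$ be the span of the coordinatewise products of $j$ vectors of $\mathcal C$, and put $h_j=\dim\mathcal C^j$. Equivalently, $h_j$ is the rank of the forms $(d\gamma_1)^j,\dots,(d\gamma_q)^j$. We have $h_1=b$, and $h_j=q$ implies $h_{j+1}=q$.

Suppose that no $\gamma_k$ is constant. An *Abelian relation* is a tuple of germs $(f_k(\gamma_k)\,d\gamma_k)_k$ whose sum vanishes on $Z$. The space $\mathcal R$ of these relations satisfies the classical bound

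$$\dim\mathcal R\le\sum_{j\ge1}(q-h_j). \tag{9}$$

Indeed, suppose all $f_k$ vanish to order at least $j-1$ at the chosen point, and let $c_k$ be their Taylor coefficients of that order. The lowest term of the integrated relation gives $\sum c_k(d\gamma_k)^j=0$. So the $j$th quotient of the filtration by order of vanishing has dimension at most $q-h_j$.

**Lemma 3.** *Let $q<2b$. Suppose that $\sum_kQ_k^*\omega=0$ on $Z$ for all $\omega$ in an $r$-dimensional space of holomorphic differentials. Then $r\le q-b$, and equality implies $h_2=q$.*

*Proof.* We use induction on $q$, the case $q=0$ being vacuous. If $h_2=q$, then no $Q_k$ is constant and the given space embeds in $\mathcal R$. So (9) gives $r\le q-b$.

Otherwise there is a relation $\sum_{k\in S}c_k(d\gamma_k)^2=0$ with $S\ne\emptyset$ and all $c_k\neq0$. The space $\mathcal C_S$ is then totally isotropic for a nondegenerate quadratic form on $\mathbb C^S$. Hence $|S|\ge2b_S$, and in particular $|S|>b_S$.

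A component of a general fibre of the projection of $Z$ to $C^S$ is a subvariety of $C^{q-|S|}$ of dimension $b-b_S$. It satisfies the hypotheses with the same differentials, because $q-|S|<2(b-b_S)$. By induction,

$$r\le(q-b)-(|S|-b_S)<q-b.\qquad ∎$$

### 4.2. The degree formula

We return to a family $X$. Let $V$ be the space of holomorphic differentials that vanish on $A$ when regarded as forms on the Jacobian. It has dimension $g-a$.

The functions $\lambda$ and $\omega/d\lambda$, for $\omega\in V$, generate the function field of an intermediate curve $C_V$:

$$C\xrightarrow{\ p\ }C_V\xrightarrow{\ \lambda\ }\mathbb P^1,\qquad m=\deg p .$$

Let $\Sigma$ be the group of automorphisms of $C_V$ that preserve $\lambda$ and the coset $p_*X\subset\operatorname{Pic}^gC_V$. It is cyclic, and its order divides $n/m$.

**Theorem 4.** *Let $n$ and $g$ be arbitrary.*

*(a) Every family with $a>g/2$ has $d(X)=m^g\,|\Sigma|$.*

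*(b) Let $A$ be an Abelian subvariety tangent to $U$, of any dimension. Then $d(X)=m^g$ for all cosets $X$ of $A$ outside a proper Zariski closed subset of $\operatorname{Pic}^gC/A$.*

*Proof.* The map $p$ is totally ramified at $\infty$, so it factors through no nontrivial unramified covering of $C_V$. Therefore $p^*$ is injective on Jacobians [12, Prop. 11.4.3], and by duality $\ker p_*$ is connected. The elements of $V$ are pulled back from $C_V$, so they vanish on this kernel. Thus

$$\ker p_*\subset A,\qquad X=p_*^{-1}(p_*X). \tag{10}$$

(a) *Step 1: the lifts with class in $X$.* Let $Z\subset C^g$ be the variety with generic point $(P_1,\dots,P_g)$. Lemma 3 applies with $q=g$, $b=a$, $r=g-a$, and it holds with equality. So $h_2=g$. In particular the $\gamma_k$ are nonconstant and pairwise algebraically independent. By (9), $\dim\mathcal R\le g-a$.

For any lift $D'$ with class in $X$, the tuples $(P_k'^*\omega)_k$ with $\omega\in V$ form a subspace $V(D')\subset\mathcal R$ of dimension $g-a$. Hence $V(D')=V(D)$. So there is a *constant* linear automorphism $T$ of $V$ such that

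$$\omega(P_k')=(T\omega)(P_k)\qquad\text{for all }\omega\in V\text{ and all }k.$$

Both $P_1$ and $P_1'$ are generic points of $C$. The substitution $\lambda\mapsto\lambda$, $\omega/d\lambda\mapsto T\omega/d\lambda$ therefore respects all algebraic relations among these functions. It defines an automorphism $\rho$ of $C_V$, and

$$p(P_k')=\rho\,p(P_k)\qquad\text{for all }k. \tag{11}$$

Since $\rho$ maps the generic point of $p_*X$ into $p_*X$, it belongs to $\Sigma$. Conversely, for each $\rho\in\Sigma$ the system (11) has $m^g$ solutions, and their classes lie in $X$ by (10). So exactly $m^g|\Sigma|$ lifts have class in $X$.

*Step 2: all these lifts are nonspecial.* Suppose that $\dim|D'|=l\ge1$. The divisor $D'$ sweeps out a variety of dimension $a$, so its class sweeps out a variety of dimension at least $a-l$. By Riemann–Roch, $\dim|K_C-D'|=l-1$.

The members of the systems $|K_C-D'|$ therefore give an irreducible subvariety of $C^{g-2}$ of dimension $b\ge a-1$. Their classes lie in the coset $K_C-X$ of $A$, and $g-2<2b$. Lemma 3 yields

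$$g-a\le g-2-b\le g-a-1,$$

which is impossible. Part (a) now follows from (2).

(b) Let $P_1,\dots,P_g$ be independent generic points of $C$. All $n^g$ lifts are then distinct and nonspecial. If $[D'-D]\in A$, then

$$\sum_k(P_k'^*\omega-P_k^*\omega)=0\qquad(\omega\in V).$$

The $k$th summand is a multiple of $d\gamma_k$, and the $d\gamma_k$ are independent. So every summand vanishes, which means $p(P_k')=p(P_k)$. The converse follows from (10).

Thus exactly $m^g$ lifts lie in the coset of $D$. This count and the nonspeciality of the lifts persist on a nonempty Zariski open set of divisors. By (2), every coset meeting that set has $d(X)=m^g$. ∎

Suppose that $\lambda$ is indecomposable and $a<g$. A nonzero holomorphic differential is never pulled back from $\mathbb P^1$, so $m=1$. The degree in Theorem 4 is then 1, except that it may be $n$ for a cyclic covering.

In the latter case $\mathbb F$ is the fixed field of $\Sigma$. If $\kappa\circ\rho=\varepsilon\kappa$, the Baker–Akhiezer function of $\rho D$ is $\Psi(\varepsilon x,\rho^{-1}P)$. Hence $\rho$ multiplies $u$ by $\varepsilon^2$ and $u_j$ by $\varepsilon^j$. The $n$th powers of all coefficients of $L$ therefore lie in $\mathbb F$.

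### 4.3. Families of smaller dimension

For indecomposable $\lambda$, it is enough that $V(D)$ and $V(D')$ share one nonzero relation. This allows us to reach half the genus and to go below it.

**Theorem 5.** *Let $\lambda$ be indecomposable, and assume one of the following:*

*(i) $g=2a$, and the $\gamma_k$ are pairwise algebraically independent;*

*(ii) $a<g\le4a-4$, and any $a$ of the $\gamma_k$ are algebraically independent.*

*Then the lifts with class in $X$ are the divisors $\rho D$ with $\rho\in\Sigma$, and $d(X)=|\Sigma|$.*

*Proof.* We first show that $\dim\mathcal R<2(g-a)$.

In case (ii), the $d\gamma_k$ are $g$ points of $\mathbb P^{a-1}$ in general linear position. Castelnuovo's lemma [7, 8] gives $h_j\ge\min\{g,\ j(a-1)+1\}$. Writing $t_+=\max(t,0)$, we obtain from (9)

$$\dim\mathcal R\le(g-a)+(g-2a+1)_++(g-3a+2)_+<2(g-a).$$

In case (i) we use two facts about a subset $S$.

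First, $|S|\le2b_S$. Otherwise Lemma 3 applies to a general fibre of the projection of $Z$ to $C^S$. It gives $g-a\le g-|S|-(a-b_S)$, that is, $|S|\le b_S$, a contradiction.

Second, $|S|>b_S$ implies $\dim\mathcal C_S^2>b_S$. To see this, choose $v\in\mathcal C_S$ with no zero coordinate. The space $v^{-1}\mathcal C_S$ contains $(1,\dots,1)$, so it is contained in its own square. If the two are equal, it is a subalgebra of $\mathbb C^S$, and so consists of the vectors constant on the parts of a partition of $S$ into $b_S$ parts. Two of the $d\gamma_k$ are then proportional, contrary to (i).

Now suppose that $\sum_{k\in S}c_k(d\gamma_k)^3=0$ with $S\ne\emptyset$ and all $c_k\ne0$. Then $\mathcal C_S$ and $\mathcal C_S^2$ are orthogonal for a nondegenerate form, so

$$|S|\ge b_S+\dim\mathcal C_S^2\ge2b_S>b_S.$$

The second fact improves this to $|S|>2b_S$, which contradicts the first. Hence $h_3=g$. The second fact also gives $h_2>a$. By (9), $\dim\mathcal R\le a+(2a-h_2)<2a=2(g-a)$.

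In both cases, then, $V(D)\cap V(D')\neq0$ for every lift $D'$ with class in $X$. So there are nonzero $\omega,\omega'\in V$ with $\omega'(P_k')=\omega(P_k)$ for all $k$. By indecomposability, each of $\omega/d\lambda$ and $\omega'/d\lambda$ generates $\mathbb C(C)$ over $\mathbb C(\lambda)$. As in Step 1, we get an automorphism $\rho\in\Sigma$ with $P_k'=\rho P_k$ for all $k$. The divisors $\rho D$ are distinct and nonspecial, so (2) completes the proof. ∎

## 5. Trace formulas on Prym varieties

Let $\sigma$ be an involution of $C$ with $\lambda\circ\sigma=-\lambda$. Let $\pi:C\to C'$ be the quotient map, and let $g'$ be the genus of $C'$. Then $\sigma$ fixes $\infty$ and $\kappa\circ\sigma=-\kappa$. The vector $U$ is therefore tangent to the Prym variety $\ker\pi_*=\ker(1+\sigma)$, which is connected and has dimension $a=g-g'$.

Skew-adjoint operators, among them the Kaup–Kupershmidt operators $\partial^3+u\partial+\frac12u'$, correspond to the following coset of the Prym variety (see [13, §3]):

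$$D+\sigma D\sim K_C+2\infty . \tag{12}$$

The Sawada–Kotera operators $\partial^3+u\partial$ given by the BKP construction [14] form another coset.

**Theorem 6.** *Let $\lambda$ be indecomposable, $g\ge3$ and $g'\geq1$. Let the family $X$ be a coset of the Prym variety. Exclude the case*

$$g=2g',\qquad C'\text{ is hyperelliptic},\qquad \pi_*D\sim K_{C'}+g^1_2 . \tag{13}$$

*Then the lifts with class in $X$ are the divisors $\rho D$ with $\rho\in\Sigma$. In particular, $d(X)=1$ unless the covering is cyclic.*

*Case (13) never occurs for the coset (12). For $n=3$ the condition $g'\ge1$ is automatic, and (13) can occur only for $g=4$.*

*Proof.* If $\sigma$ has $f$ fixed points, the Hurwitz formula gives $2a-g=f/2-1$. For $f>2$ the assertion follows from Theorem 4(a) and its proof, since $a<g$ and so $m=1$.

Let $f=2$, with fixed points $o$ and $\infty$. Then $g=2g'$ and $a=g'\ge2$. The class $H$ of $\pi_*D$ is constant on $X$ and has degree $2g'$. So $|H|$ has dimension $g'$ and no base points. Comparing dimensions, we see that $\pi_*D$ is the generic member of $|H|$.

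Suppose that $\gamma_k$ and $\gamma_l$ are dependent for some $k\ne l$. Then $\pi P_l$ is a base point of $|H-\pi P_k|$. By Riemann–Roch, $H\sim K_{C'}+\pi P_k+\pi P_l$. Since $\pi P_k$ moves, this is case (13). Outside that case, Theorem 5(i) applies.

Next suppose that both (12) and (13) hold. Put $o'=\pi o$ and $\infty'=\pi\infty$, and choose $z$ with $\infty'+z\in g^1_2$. From $K_C\sim\pi^*K_{C'}+o+\infty$ we obtain $\pi^*z\sim o+\infty$, and hence $2z\sim o'+\infty'$. These two divisors are different, so $o'+\infty'$ belongs to the unique $g^1_2$. Then $z=o'$ and $o'\sim\infty'$, which is impossible.

Finally, by the Castelnuovo–Severi inequality, a curve with maps of degrees 2 and 3 to $\mathbb P^1$ has genus at most 2. For $n=3$, applying this to $C$ excludes $g'=0$. Applying it to $C'$, on which $\lambda^2$ has degree 3, shows that (13) forces $g'=2$. ∎

For skew-adjoint operators, classical elimination now gives an explicit formula. Let $\Omega_0,\dots,\Omega_a$ be a basis of the $\sigma$-anti-invariant differentials that have at most a double pole at $\infty$ and no other poles. For a constant $g\times(a+1)$ matrix $\Lambda$, put

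$$\Delta(D')=\det\Big(\sum_k\Omega_i(P_k')\,\Lambda_{kj}\Big)_{i,j=0}^{a}.$$

**Proposition 7.** *In the setting of Theorem 6, let $X$ be the coset (12), and let the covering be non-cyclic. For every $\Lambda$ outside a proper algebraic subset, the identity*

$$u=\frac{\sum_{D'}R_1(D')\prod_{D''\ne D'}\Delta(D'')}{\sum_{D'}R_0(D')\prod_{D''\ne D'}\Delta(D'')} \tag{14}$$

*holds on $X$, with nonzero denominator. Here $D'$ and $D''$ run over all $n^g$ lifts. The numerator and denominator are rational functions of $\gamma_1,\dots,\gamma_g$ alone.*

*Proof.* Both sums are unchanged by permutations of the $n$ points over any one $\gamma_k$. This proves the last assertion.

By (12), the differential $\Omega_D$ has zeros $D+\sigma D$. It is therefore anti-invariant, and $\Delta(D)=0$.

Conversely, suppose the matrix $(\Omega_i(P_k'))$ has rank at most $a$. Then some nonzero combination of the $\Omega_i$ vanishes at all $P_k'$ and all $\sigma P_k'$. These $2g$ points are distinct, because the $\gamma_k$ are pairwise independent. So $D'$ satisfies (12), and $D'=D$ by Theorem 6.

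For general $\Lambda$, the determinant $\Delta$ thus vanishes at $D$ and at no other lift. Only the term $D'=D$ survives in each sum, and (14) reduces to (3). ∎

Formula (14) applies to every potential of the family along which its denominator is not identically zero. For $n=3$ it covers every smooth Kaup–Kupershmidt curve of genus $g\ge3$ except the cyclic curves $\mu^3=T(\lambda)$. On those, $u^3$ is rational in the $\gamma_k$.

## 6. Transcendental trace formulas

### 6.1. An example at half the genus

The strict inequality in Theorem 4(a) cannot be weakened, and the independence assumption in Theorem 5(i) cannot be dropped. We show this with a known stationary Sawada–Kotera potential, which goes back to Chazy (see [15]).

Take two non-isogenous elliptic curves $y_i^2=4t^3-g_2t-g_3^{(i)}$, $i=1,2$. Let $\wp_i$ be their Weierstrass functions of $x$, with general phases, and put $\delta=y_1^2-y_2^2\ne0$. The Lamé functions defined by

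$$\frac{\psi_i'}{\psi_i}=\frac12\,\frac{\wp_i'-y_i}{\wp_i-t}$$

satisfy $\psi_i''=(2\wp_i+t)\psi_i$. Differentiating $\Psi=\psi_1\psi_2$ three times gives

$$\Psi'''-6(\wp_1+\wp_2)\Psi'=\lambda\Psi,\qquad\lambda=2(y_1+y_2).$$

The curve with function field $\mathbb C(t,y_1,y_2)$ has genus 4. Its holomorphic differentials are spanned by $\{1,t,y_1,y_2\}\,dt/(y_1y_2)$. The zeros of $\Psi$ are the two points over $(t,y_1)=(\wp_1,-\wp_1')$ and the two points over $(t,y_2)=(\wp_2,-\wp_2')$. This divisor is nonspecial for general $x$. Since $y_{1,2}=\lambda/4\pm\delta/\lambda$, we find

$$\Pi=(\lambda^2+4\wp_1'\lambda+4\delta)(\lambda^2+4\wp_2'\lambda-4\delta).$$

Therefore $a=2=g/2$ and $\mathbb F=\mathbb C(\wp_1',\wp_2')$. The potential $u=-6(\wp_1+\wp_2)$ has degree 9 over $\mathbb F$, although $m^g|\Sigma|\le3$. Recovering $u$ requires solving two cubics. The modular method of [6] does this, and here no rational formula can replace it.

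### 6.2. The limits of modular formulas

Call an extension of a function field *modular* if it is obtained by finitely many steps of two kinds:

- adjoining a radical;
- adjoining the values $f(\tau)$ of all elliptic modular functions of some level $N$, where $J(\tau)$ is a nonconstant element of the preceding field.

Each step is a Galois extension whose group is cyclic or a subgroup of $\mathrm{SL}_2(\mathbb Z/N)/\{\pm1\}$. The formula of [6] uses one step of level 2. The obstruction below is of the usual Galois type (cf. [16]).

**Theorem 8.** *Let $a=g$ and $n\ge3$, and let $\lambda$ be indecomposable with monodromy group $G$. Then $u$ has degree $n^g$ over both $\mathbb C(\gamma_1,\dots,\gamma_g)$ and $\mathbb F$. Its Galois groups over these fields are $G^g$ and $G\wr S_g$ respectively.*

*Suppose moreover that $G=S_n$, as is the case when all finite branch points are simple. Then $u$ lies in a modular extension of $\mathbb C(\gamma_1,\dots,\gamma_g)$ if and only if $n\le5$. It lies in a modular extension of $\mathbb F$ if and only if $n\le5$ and $g\le5$.*

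*Proof.* The $P_k$ are independent. So the normal closure of $\mathbb C(C^g)$ has group $G^g$ over $\mathbb C(\gamma_1,\dots,\gamma_g)$ and group $G\wr S_g$ over $\mathbb F$. Both groups act faithfully and transitively on the $n^g$ lifts. It remains to show that $u$ separates the lifts.

Fix general $P_2,\dots,P_g$, and choose $\omega_0$ and $\omega_1$ in Section 2.2 so that they vanish at these points. Then $\beta_1\neq0$, because $\infty+P_2+\dots+P_g$ is nonspecial. Formula (3) becomes

$$u=n\Big(\beta_0-\beta_1\frac{\omega_0(P_1)}{\omega_1(P_1)}\Big)\sim-n\,\kappa(P_1)^2\qquad(P_1\to\infty).$$

Hence an identity $u(D')=u(D)$ forces $\kappa(P_1')=\pm\kappa(P_1)$ near $\gamma_1=\infty$.

Project the stabilizer of $u$ in $G^g$ to the first factor. The image contains the stabilizer of $P_1$, and the orbit of $P_1$ under it has at most two points. Since $G$ is primitive and $n\ge3$, the image fixes $P_1$. The same argument applies to each $P_k$. This proves the first part.

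Now let $G=S_n$, and suppose $u$ lies in a modular extension. Adjoining all conjugate steps makes the extension Galois. Every nonabelian composition factor of the Galois group of $u$ is then a subquotient of some $\mathrm{SL}_2(\mathbb Z/N)$. The kernel of reduction modulo the primes dividing $N$ is solvable, so this factor is a subquotient of $\mathrm{SL}_2(\mathbb Z/\ell)$ for a prime $\ell$.

The Sylow 3-subgroups of $\mathrm{SL}_2(\mathbb Z/\ell)$ are cyclic, while those of the alternating group $A_j$ are not cyclic for $j\ge6$. This proves that the stated bounds are necessary.

They are also sufficient. By the theorem of Hermite and Klein [17], every equation of degree at most 5 is solvable in radicals and modular functions of level 5. We solve $\Pi=0$ if the $\gamma_k$ are not given, solve an equation of degree $n$ for each $P_k$, and apply (3). ∎

The hypothesis $a=g$ holds for the full isospectral family of any curve, and for every individual operator when the Jacobian is simple. Theorems 4 and 8 together give the criterion stated in the Introduction.

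**Corollary 9.** *Let $n\ge3$, and let $\lambda$ be indecomposable and non-cyclic. Let $L$ be either a general operator with spectral curve $C$, or any such operator with $a>g/2$. If the $\gamma_k(x)$ are algebraically dependent, then all coefficients of $L$ are rational symmetric functions of them. Otherwise $u$ has degree $n^g$ over $\mathbb C(\gamma_1,\dots,\gamma_g)$.*

Two cases remain open. We have not classified the special families of dimension $a\le g/2$ that fall outside Theorems 4(b), 5 and 6. Singular spectral curves are covered only by Theorem 2.
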